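\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Crossing symmetric $AdS_3$ correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the three-point functions of the $SL(2,\mathbb R)$-WZNW model with arbitrary spectral flow solve the crossing equations in the space-time picture. We sew two flowed correlators along a channel carrying any allowed amount of spectral flow and sum over all current algebra descendants. The result is an $H_3^+$ block at transformed isospins, multiplied by a power of an $SU(2)_1$ correlator. It follows that all channels, and all allowed intermediate flows in each of them, give the same four-point function. This holds for both parities of the total flow and for every assignment of flows except the one that saturates the four-point selection rule. Factorization was previously known only at leading order and in particular channels. The analytic input is Teschner's factorization and crossing symmetry of the unflowed model.
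\end{abstract}

\section{Introduction}

Strings on $AdS_3$ with NS-NS flux are governed by the $SL(2,\mathbb R)$-WZNW model, which gives access to holography at finite string length \cite{GKS,MO1}. Its spectrum contains the standard current algebra modules together with their images under spectral flow. The latter are labeled by an integer $\omega$ and describe winding strings \cite{MO1}. Correlators of unflowed operators are inherited from the $H_3^+$ model, whose structure constants, factorization and crossing symmetry were established by Teschner \cite{T1,T2,T3}.

Flowed operators are harder to handle in the space-time picture, where each of them sits at a point $x$ of the boundary. Correlators with single units of flow were computed in \cite{MO3,HMN}. Cagnacci and Iguri \cite{CI} allowed arbitrary flows in three-point functions that conserve the total flow or violate it by one unit, but had to constrain the space-time spins when all three vertices are flowed. The general three-point function was proposed by Dei and Eberhardt \cite{DE1} and proved in \cite{IK,BIK}. A four-point formula was conjectured in \cite{DE2}. Very recently, flowed sphere correlators with any number of insertions were expressed in terms of unflowed ones by Iguri, Kovensky and Toro \cite{IKT1,IKT2} and by McStay and Seet \cite{MS}, the latter building on \cite{MRS}.

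These formulas do not show that the four-point function is built from the three-point functions. Only unflowed states appear in the $H_3^+$ decomposition, whereas two flowed operators couple to a whole range of values of $\omega$. Factorization in the $m$ basis was examined in \cite{Rib,BN}. In the space-time picture the closest work is \cite{IKT3}, which recovers products of flowed structure constants at leading order in a number of channels, and leaves open the other channels and the subleading terms. Crossing symmetry of the model is listed as an open problem in \cite{MS}.

In this paper we solve both problems for external flows obeying
\begin{equation}\label{range}
2\max_i\omega_i\le\omega_1+\omega_2+\omega_3+\omega_4+1 .
\end{equation}
The selection rule of \cite{MO3} allows only one further case, with $2$ in place of $1$ and equality. We take any channel and any intermediate flow $\omega$ allowed at both vertices, and sum the product of the two three-point functions over the flowed modules, including all descendants. We prove that the outcome depends neither on the channel nor on $\omega$. Each $\omega$ gives the complete correlator, expanded in the region where the boundary and world-sheet cross-ratios scale as $x\sim z^\omega$.

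The proof rests on the sewing formula (\ref{main}). It is an algebraic identity, valid to all orders and for any number of insertions. We remove the flow at each vertex by a singular gauge transformation, as in \cite{IKT2,MS}. This leaves two loop group elements on the neck, which we reorder by a Birkhoff factorization. Reordering produces a central factor, of the kind called a sewing anomaly in \cite{MS}. Its logarithm is linear in the level, so we can read it off from the $SU(2)_1$ model, where sewing is elementary. The link between such factors, tau functions and free fields is well known \cite{SW,PS,GL}.

Section \ref{s2} fixes conventions and states the results on the $H_3^+$ model that we use. Section \ref{s3} writes the flowed correlators in terms of level one correlators. Section \ref{s4} derives the sewing formula, deduces crossing symmetry and presents some checks. The last section describes what is not covered.

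\section{Unflowed and flowed operators: preliminaries}\label{s2}

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and let $E=e_1e_2^T$, $F=e_2e_1^T$ and $H=\frac12{\rm diag}(1,-1)$. To a traceless matrix $f(t)$ of Laurent series we attach an operator $\cJ[f]$, with
\begin{equation}
[\cJ[f_1],\cJ[f_2]]=\cJ[[f_1,f_2]]+\kappa\Res\tr(f_2\,df_1).
\end{equation}
We write $E_n=\cJ[Et^n]$, and similarly for $F$ and $H$. The model of interest has $\kappa=-k$, with $k>2$ and $(J^3,J^+,J^-)=(H,E,-F)$. We shall also use $\kappa=1$. For $\kappa=-k$ all holomorphic operators and factors come with antiholomorphic partners, and $|w^\alpha|^2$ means $w^\alpha\bar w^\alpha$.

A matrix $g(t)$ of unit determinant, meromorphic and possibly two-valued by a sign, defines the automorphism
\begin{equation}\label{aut}
\cJ^g[f]=\cJ[gfg^{-1}]+\kappa\Res\tr(fg^{-1}dg).
\end{equation}
A matrix $h(t)$ that is holomorphic at $t=0$ acts on the modules below by an operator $\hat h$, the exponential of nonnegative modes. It satisfies $\hat h\cJ^g[f]\hat h^{-1}=\cJ^{hg}[f]$.

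We use the sign convention of \cite{CI} for the spin, opposite to that of \cite{MO3,DE1}. The primaries $\Phi_j(\eta)$ are labeled by $\eta\in\mathbb C^2\setminus0$, and
\begin{equation}
\Phi_j(c\eta)=|c|^{4j}\Phi_j(\eta),\qquad \hat h\,\Phi_j(\eta)=\Phi_j(h(0)\eta),\qquad \Delta_j=-b^2j(j+1),
\end{equation}
where $b^2=1/(k-2)$. We abbreviate $\Phi_j(e_1+ye_2)$ as $\Phi_j(y)$, and call $\cM_j$ the module generated by these states. The unflowed three-point function is \cite{T1,T2}
\begin{align}
\Big\langle\prod_{i=1}^3\Phi_{j_i}(\eta_i|z_i)\Big\rangle_0&=C(j_1,j_2,j_3)\prod_\sigma|\eta_{\sigma_1}\wedge\eta_{\sigma_2}|^{2j_\sigma}|z_{\sigma_1\sigma_2}|^{-2\Delta_\sigma},\label{3pt0}\\
C(j_1,j_2,j_3)&=\frac{\nu^{1+\Sigma}}{G_0}\,G(1+\Sigma)\prod_\sigma\frac{G(j_\sigma)}{G(1+2j_{\sigma_1})} .
\end{align}
Here $\sigma$ runs over cyclic permutations, $j_\sigma=j_{\sigma_1}+j_{\sigma_2}-j_{\sigma_3}$ and likewise for $\Delta_\sigma$, $\Sigma=j_1+j_2+j_3$, and $z_{il}=z_i-z_l$. The constants $\nu$ and $G_0$ depend only on $k$. The function $G$ has no zeros, has no poles for $1-k<\re j<0$, and obeys
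\begin{equation}\label{Gprop}
G(j)=G(1-k-j),\qquad G(j-1)=\gamma(1+b^2j)G(j),\qquad\gamma(x)=\Gamma(x)/\Gamma(1-x).
\end{equation}

\subsection{Spectral flow}

Let $\zeta$ be the world-sheet coordinate and $t=\zeta-z$. A vector inserted at $z$ \emph{in the frame} $\lambda(t)$ is one on which the physical current acts by $\cJ^\lambda$. The vertex $\Phi_j^\omega(x,y|z)$ of the $y$ basis \cite{DE1} is the vector $\Phi_j(y)$ in the frame
\begin{equation}
\lambda=t^{\omega H}e^{-xF},\qquad\omega\ge0 .
\end{equation}
At $x=0$ the physical zero modes are
\begin{equation}\label{zero}
H_0^\lambda=H_0+\kappa\omega/2,\qquad L_0^\lambda=L_0+\omega H_0+\kappa\omega^2/4 .
\end{equation}
Vertices with definite space-time spins $J=m-k\omega/2$ and $\bar J=\bar m-k\omega/2$, where $m-\bar m\in\mathbb Z$, are given by
\begin{equation}\label{mellin}
\int d^2y\;y^{m-j-1}\bar y^{\bar m-j-1}\,\Phi_j^\omega(x,y|z).
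\end{equation}
Correlators obey the Ward identities
\begin{equation}\label{ward}
\sum_i\langle v_1\cdots(\cJ^{\lambda_i}[f]v_i)\cdots v_n\rangle=0
\end{equation}
for all rational traceless $f(\zeta)$ with poles only at the insertion points. At $\zeta=\infty$ we use $t=1/\zeta$.

There is a second description of a flowed vertex, which expresses the series identification of \cite{MO1}. Put
\begin{equation}\label{refl}
j'=\frac\kappa2-j,\qquad\lambda'=t^He^{-yF}\lambda=t^{(\omega+1)H}e^{-(x+yt^\omega)F}.
\end{equation}
Suppose that $\lambda'f\lambda'^{-1}$ is regular, with value $\alpha H+\beta F$ at $t=0$. Then $\lambda f\lambda^{-1}$ is regular, and its value at $t=0$ has the eigenvector $e_1+ye_2$ with eigenvalue $\alpha/2$. The central terms of $\cJ^{\lambda'}[f]$ and $\cJ^\lambda[f]$ differ by $\kappa\alpha/2$, and $\alpha j=-\alpha j'+\kappa\alpha/2$. Hence \emph{such an $f$ acts by the same scalar on $\Phi_j(y)$ in the frame $\lambda$ and on $\Phi_{j'}(e_2)$ in the frame $\lambda'$}. We also note that
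\begin{equation}\label{deltarefl}
\Delta_j-\tfrac12j=\Delta_{j'}-\tfrac12j' .
\end{equation}

\subsection{The sum over intermediate states}\label{s22}

Let $j\in\mathcal P^+=-\frac12+i\mathbb R_{>0}$. The two-point function pairs $\cM_{-1-j}$ at $\zeta=\infty$ with $\cM_j$ at $\zeta=0$:
\begin{equation}\label{pair}
(\Phi_{-1-j}(y'),\Phi_j(y))=\delta^2(y-y'),\qquad(\cJ[f]v',v)=-(v',\cJ[f]v).
\end{equation}
If both vectors are put in the frame $\zeta^{\omega H}$, the central terms in (\ref{ward}) cancel. The same pairing is therefore the flowed two-point function, with the vertices at $x=\infty$ and $x=0$. Its normalization is that of \cite{DE1}.

Consider a correlator $\Psi_L(v')$ with an arbitrary $v'\in\cM_{-1-j}$ at infinity. It determines a vector $|\Psi_L\rangle$, a formal sum over the levels of $\cM_j$ with distributions in $y$ as coefficients, through $\Psi_L(v')=(v',|\Psi_L\rangle)$. To see this, write
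\begin{equation}
(\kappa+2)L_0-\mathcal C=\sum_{n>0}(2H_{-n}H_n+E_{-n}F_n+F_{-n}E_n),
\end{equation}
where $\mathcal C$ is the Casimir of the zero modes. At level $N$, $\mathcal C$ is annihilated by a polynomial with roots of the form $(j+r)(j+r+1)$, $r\in\mathbb Z$ \cite{Kos}. The equation $r(2j+1+r)=(\kappa+2)N$ has no solution for $N>0$ and nonreal $j$. So the left-hand side is invertible at each positive level, and its inverse is a polynomial in $\mathcal C$.

Iterating, we get a finite decomposition $1=\sum_\alpha A_\alpha B_\alpha$ at level $N$. Here $B_\alpha$ is a product of positive modes that maps to level zero, and $A_\alpha$ is a polynomial in the other modes. On $\cM_j$ this shows that $|\Psi_L\rangle$ is unique. On $\cM_{-1-j}$ it shows existence: the level $N$ component is $\sum_\alpha B_\alpha^T\psi_\alpha$, where $\psi_\alpha$ is the level zero vector that represents $\Psi_L\circ A_\alpha$. Antiholomorphic levels are treated in the same way.

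Now let $\Psi_L^0$ be an unflowed correlator with primaries $i\in L$ besides the leg at infinity. Let $\Psi_R^0$ be one with primaries $i\in R$ and an arbitrary vector at the origin. We define
\begin{equation}\label{block0}
\cG_j=\prod_{i\in L}|q|^{-2\Delta_{j_i}}\;\Psi_R^0\big(|q^{L_0}|^2\,|\Psi_L^0\rangle\big).
\end{equation}
This is the contribution of $\cM_j$, structure constants included, when the points of $L$ are moved to $qz_i$. Each coefficient of the series pairs two distributions in $y$, and is well defined when their singular supports are disjoint. For two three-point functions this means that the $\eta_i$ are pairwise independent.

We take the following results of Teschner as given.
\begin{itemize}
\item[(T1)] \cite{T2} If $|\re(1+j_1+j_2)|<\frac12$ and $|\re(j_1-j_2)|<\frac12$, and likewise for $j_3,j_4$, the unflowed four-point function is $\int_{\mathcal P^+}dj\,\cG_j$ for small $q$. It is meromorphic in the spins, and it is continued by deforming the contour to avoid the poles of the integrand.
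\item[(T2)] \cite{T3} It is crossing symmetric. It is real analytic as long as the cross-ratio of the $\eta_i$ differs from $0$, $1$, $\infty$ and from the cross-ratio of the $z_i$.
\end{itemize}
Convergence of the series and of the integral is part of (T1). No pole reaches the contour while $(j_1,j_2)$ and $(j_3,j_4)$ stay in the larger convex domain
\begin{equation}\label{dom}
\mathcal D:\qquad|\re(j_1-j_2)|<\tfrac12,\qquad\big|\re(j_1+j_2)+\tfrac k2\big|<\tfrac{k-1}2 .
\end{equation}
Indeed, there the arguments of $G$ in the numerators stay in the strip free of poles, and the singularities of (\ref{3pt0}) in the intermediate $y$ stay integrable. Descendants only differentiate these distributions. So (T1) holds with the straight contour in all of $\mathcal D$. This domain is invariant under $(j_1,j_2)\to(j_1',j_2')$.

\section{Flowed correlators in the space-time picture}\label{s3}

\subsection{Level one correlators}

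At $\kappa=1$ the current algebra is realized by a free boson \cite{FK}. Its vertices $\cO_n$ have $H_0=n/2$ and $L_0=n^2/4$, and
\begin{equation}
\cO_n(t)\cO_{n'}(0)\sim t^{nn'/2}\cO_{n+n'}(0).
\end{equation}
The currents $E$ and $F$ are $\cO_{\pm2}$. Klein factors are understood, and overall phases will play no role.

The vacuum in the frame $\lambda$ is $\cO_\omega(x)=e^{xF_0}\cO_\omega$. The doublet state $e_1+ye_2$ in the same frame is
\[
e^{xF_0+yF_\omega}\cO_{\omega+1}=\cO_{\omega+1}(x)+y\,\cO_{\omega-1}(x),
\]
which is also the vacuum in the frame $\lambda'$. For a subset $I$ of the insertions we define the chiral correlator
\begin{equation}\label{XI}
X_I=\Big\langle\prod_{i\notin I}\cO_{\omega_i}(x_i|z_i)\prod_{i\in I}\big[\cO_{\omega_i+1}(x_i|z_i)+y_i\cO_{\omega_i-1}(x_i|z_i)\big]\Big\rangle .
\end{equation}
From now on $|I|+\sum_i\omega_i$ is even, since otherwise $X_I$ vanishes.

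For three points at $x_i=z_i=0,1,\infty$, charge conservation selects the term $F_0^s/s!$ at the second point, where $s=(\omega_1+\omega_2-\omega_3)/2$. Up to a phase,
\begin{equation}\label{macmahon}
X_\emptyset=\frac1{s!}\oint_1\prod_{a=1}^s\frac{dt_a}{2\pi i}\,t_a^{-\omega_1}(t_a-1)^{-\omega_2}\prod_{a<c}(t_a-t_c)^2=\det_{0\le a,c<s}\binom{-\omega_1}{\omega_2-1-a-c}.
\end{equation}
By the Jacobi--Trudi identity, the modulus of this determinant counts the plane partitions in an $s\times(\omega_1-s)\times(\omega_2-s)$ box \cite{Mac}. It is nonzero exactly when the $\omega_i$ obey the triangle inequalities. MacMahon's formula for this number is the ratio of Barnes functions $|P_{\boldsymbol\omega}|$ of \cite{DE1}.

\subsection{Removing the flow}

Given $I$, let $(j_i^I,\lambda_i^I,\epsilon_i)$ be $(j_i',\lambda_i',e_2)$ for $i\in I$, and $(j_i,\lambda_i,e_1+y_ie_2)$ otherwise. Thus $X_I$ is the correlator of vacua in the frames $\lambda_i^I$.

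We claim that if $X_I\ne0$ there is a matrix $g(\zeta)$ of unit determinant, holomorphic up to sign away from the $z_i$, such that
\begin{equation}\label{g}
h_i=g\,(\lambda_i^I)^{-1}\quad\text{is holomorphic at }z_i\text{ for all }i .
\end{equation}
The Birkhoff--Grothendieck theorem provides such a $g$ if we allow one more singular point $z_0$, at which $(\zeta-z_0)^{-2dH}g$ is holomorphic for some integer $d$. The matrix $f=g^{-1}Hg$ is regular at $z_0$. It acts on the $i$th vacuum by the scalar $\Res_{z_i}\tr(H\,dg\,g^{-1})$, and these residues add up to $-d$. The Ward identity gives $d\,X_I=0$, which proves the claim.

By Liouville's theorem $g$ is unique up to a constant left factor. We set $\eta_i=h_i(z_i)\epsilon_i$ and
\begin{equation}\label{AI}
\cA_I=\prod_{i\in I}\cN(j_i)\;|X_I|^{-2k}\,\Big\langle\prod_i\Phi_{j_i^I}(\eta_i|z_i)\Big\rangle_0,\qquad
\cN(j)=\nu^{2j+k/2}\,\gamma\big(1+b^2(1+2j)\big).
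\end{equation}
For $|I|\le1$ this has the form found in \cite{IKT1,IKT2,MS}. For crossing symmetry we only need the three-point case as an input.

The $\eta_i$ are related to the level one correlators by
\begin{equation}\label{wedge}
|\eta_i\wedge\eta_l|=|z_{il}|^{1/2}\,\big|X_{I\triangle\{i,l\}}/X_I\big| ,
\end{equation}
where $\triangle$ is the symmetric difference. To prove this, insert in $X_I$ two doublets $\psi(\epsilon|\zeta)$ and $\psi(\epsilon'|\zeta')$, where $\psi(\epsilon)=\epsilon^1\cO_1+\epsilon^2\cO_{-1}$. The Ward identities with $f=g^{-1}Yg$, for constant $Y$, force the result to be
\[
c(\zeta,\zeta')\;g(\zeta)\epsilon\wedge g(\zeta')\epsilon' .
\]
By the free boson OPE, as $\zeta\to z_i$ the field $\psi((\lambda_i^I)^{-1}\epsilon|\zeta)$ turns the $i$th vacuum into the doublet state $\epsilon$ in the same frame. So $c$ is regular at $z_i$. It decays like $\zeta^{-1/2}$ at infinity, and $|c|\sim|X_I||\zeta-\zeta'|^{-1/2}$ as $\zeta\to\zeta'$. Hence $(\zeta-\zeta')c^2$ is constant, and the last relation is exact. Now let $\zeta\to z_i$ and $\zeta'\to z_l$. The doublet state $\epsilon_i$ is the bracket in (\ref{XI}) for $i\notin I$, and is $\cO_{\omega_i}(x_i)$ for $i\in I$. This gives (\ref{wedge}).

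\subsection{Three-point functions and their descendants}

From (\ref{Gprop}) we get $\cN(j)\cN(j')=1$ and $G(1+2j')=\gamma(1+b^2(1+2j))G(1+2j)$. Therefore
\begin{equation}
\widetilde C=\cN(j_1)\,C(j_1',j_2,j_3)=\frac{\nu^{1+\Sigma}}{G_0}\,G\big(\tfrac k2+\Sigma\big)\prod_{i=1}^3\frac{G(2j_i-\Sigma-\frac k2)}{G(1+2j_i)}
\end{equation}
is symmetric in the spins. Consequently $\prod_{i\in I}\cN(j_i)\,C(j_1^I,j_2^I,j_3^I)$ equals $C$ for even $|I|$ and $\widetilde C$ for odd $|I|$. Inserting (\ref{wedge}) into (\ref{AI}), we find
\begin{equation}\label{3pt}
\cA_I=\big(C\text{ or }\widetilde C\big)\,\prod_K|X_K|^{-2(k+j_1^K+j_2^K+j_3^K)}\prod_\sigma|z_{\sigma_1\sigma_2}|^{j_\sigma-2\Delta_\sigma},
\end{equation}
where $K$ runs over the four subsets with the parity of $|I|$. We used (\ref{deltarefl}) in the last factor. In particular, the result does not depend on $I$.

Equation (\ref{3pt}) is the three-point function of \cite{DE1,BIK}. The Ward identities fix the dependence on the $y_i$, so our $X_K$ are proportional to the polynomials used there, and (\ref{macmahon}) shows that the proportionality factors are phases.

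We call a triple of flows \emph{allowed} if
\begin{equation}\label{allowed}
|\omega_1-\omega_2|-1\le\omega_3\le\omega_1+\omega_2+1 .
\end{equation}
This is the selection rule of \cite{MO3}. For an allowed triple no $X_K$ vanishes identically. For $X_\emptyset$ and the $X_{\{i\}}$ this follows from (\ref{macmahon}), and for the others from (\ref{wedge}).

We shall need arbitrary vectors $v$ on one leg, denoted by $\bullet$. Consider a flowed correlator $\Psi(v)$ that equals $\cA_I$ on primaries, with $\bullet\notin I$ and $|I|\le2$. If $|I|=2$, assume that the two $\eta_i$, $i\in I$, are independent. Then
\begin{equation}\label{desc}
\Psi(v)=\prod_{i\in I}\cN(j_i)\,|X_I|^{2\kappa}\;\Psi^0(\hat h_\bullet v),
\end{equation}
where $\Psi^0$ is the unflowed correlator with $\Phi_{j_i^I}(\eta_i)$ on the other legs.

To prove this, let $f_0$ have a pole only at $z_\bullet$, and let $\eta_i$ be an eigenvector of $f_0(z_i)$ for each $i\in I$. Apply (\ref{ward}) to $f=g^{-1}f_0g$. On the legs in $I$ we may pass to the frame $\lambda_i'$, by the remark after (\ref{refl}). On every leg we then have
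\[
\hat h_i\,\cJ^{\lambda_i^I}[f]\,\hat h_i^{-1}=\cJ[f_0]+\kappa\Res_{z_i}\tr(fg^{-1}dg),
\]
and the residues add up to zero. So $\Psi\circ\hat h_\bullet^{-1}$ obeys the unflowed Ward identity for $f_0$. Any principal part can be completed to such an $f_0$ by adding a constant matrix, because this requires at most two independent linear conditions. Both sides of (\ref{desc}) thus obey the same recursion in the level of $v$, and they agree at level zero.

The same proof applies at $\kappa=1$, with vacua in the frames $\lambda_i^I$ and $v$ in the vacuum module. It gives
\begin{equation}\label{desc1}
\Psi(v)=X_I\,\langle0|\hat h_\bullet v\rangle .
\end{equation}

\section{Four-point correlators}\label{s4}

\subsection{Sewing along a flowed channel}

In this subsection the number of insertions is arbitrary. Let $\Psi_L$ be a flowed correlator with vertices $i\in L$ and a leg $\cM_{-1-j}$ at $\zeta=\infty$. Let $\Psi_R$ have vertices $i\in R$ and a leg $\cM_j$ at $\zeta=0$. Both legs are in the frame $\zeta^{\omega H}$. We assume that both correlators satisfy the hypotheses of (\ref{desc}), with subsets $I_L\subset L$ and $I_R\subset R$. We write $X^L$, $g_L$, $\eta_i^L$ and $X^R$, $g_R$, $\eta_i^R$ for the corresponding data, and put $I=I_L\cup I_R$.

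We sew with a world-sheet dilation $q$ and a boundary dilation $\xi$. By (\ref{zero}), the contribution of the flowed module is
\begin{equation}\label{S}
\cS_j^\omega=\Psi_R\big(|\xi^{-H_0^\lambda}q^{L_0^\lambda}|^2\,|\Psi_L\rangle\big)
=|q^{\omega^2/4}\xi^{-\omega/2}|^{2\kappa}\;\Psi_R\big(|u^{-H_0}q^{L_0}|^2\,|\Psi_L\rangle\big),\qquad u=\frac\xi{q^\omega}.
\end{equation}
Apart from overall powers, this is a series in $q$ and $\bar q$ at fixed $u$. We assume that the two distributions being paired have disjoint singular supports. This is verified for four points in the next subsection.

The dilations move the vertices in $L$ according to
\begin{equation}\label{glued}
(x_i,y_i,z_i)\to(\xi x_i,\;u_iy_i,\;qz_i),\qquad u_i=\xi q^{-\omega_i},
\end{equation}
and multiply them by
\begin{equation}
\rho=\prod_{i\in L}\big|q^{\Delta_{j_i}-k\omega_i^2/4}\,\xi^{k\omega_i/2}\,u_i^{-j_i}\big|^2 .
\end{equation}
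We call (\ref{glued}), with the vertices in $R$ unchanged, the glued configuration. We now evaluate (\ref{S}) order by order.

\paragraph{Removing the flow on each side.} Let $h_0=g_R\zeta^{-\omega H}$ and $h_\infty=g_L\zeta^{-\omega H}$, and normalize $g_L$ by $h_\infty(\infty)=1$. By (\ref{desc}) and (\ref{pair}), $\Psi_R$ is a multiple of $\Psi_R^0\circ\hat h_0$, and $|\Psi_L\rangle$ is a multiple of $\hat h_\infty^{-1}|\Psi_L^0\rangle$. Here $\hat h_\infty$ is an exponential of negative modes of $\cM_j$. Commuting $q^{L_0}$ to the right gives
\begin{equation}\label{step1}
\cS_j^\omega=\prod_{i\in I}\cN(j_i)\,\big|X^LX^Rq^{\omega^2/4}\xi^{-\omega/2}\big|^{2\kappa}\;\Psi_R^0\big(\hat a_+\hat a_-|q^{L_0}|^2\,|\Psi_L^0\rangle\big),
\end{equation}
where
\begin{equation}
a_+(\zeta)=h_0(\zeta)\,u^{-H},\qquad a_-(\zeta)=h_\infty(\zeta/q)^{-1}=1+O(q/\zeta).
\end{equation}

\paragraph{Reordering.} Fix a circle $|\zeta|=r$ with $r<|z_i|$ for all $i\in R$. For small $q$, the loop $a_+a_-$ is close to $a_+$, which is holomorphic in the disc. The big cell of the Birkhoff decomposition is open \cite[Sec.~8.1]{PS}, so there is a unique factorization
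\begin{equation}\label{birk}
a_+a_-=c_-c_+,\qquad c_-(\infty)=1,
\end{equation}
with $c_+$ holomorphic inside the circle and $c_-$ outside. The factors are holomorphic in $q$, and equal $a_+$ and $1$ at $q=0$. Solving (\ref{birk}) recursively shows that each Taylor coefficient of $c_-$ in $q$ is a polynomial in $1/\zeta$.

Write $a_-=e^{f_1}$, $c_+a_+^{-1}=e^{f_2}$ and $c_-=e^{f_3}$, where all three exponents are $O(q)$. The chiral part of $\hat a_+\hat a_-\hat c_+^{-1}\hat c_-^{-1}$ is
\[
e^{\cJ^{a_+}[f_1]}\,e^{-\cJ[f_2]}\,e^{-\cJ[f_3]} .
\]
The Baker--Campbell--Hausdorff formula combines these into one exponential, with finitely many commutators at each order in $q$. By (\ref{birk}) the exponent projects to zero in the loop algebra, so it is central. Thus, for one chirality,
\begin{equation}\label{theta}
\hat a_+\hat a_-=\theta^\kappa\,\hat c_-\hat c_+,\qquad\theta=1+O(q),
\end{equation}
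where the series $\theta$ depends neither on $\kappa$ nor on the module. With both chiralities the factor is $|\theta|^{2\kappa}$.

The operator $\hat c_-$ now stands next to $\Psi_R^0$, and $\hat c_+$ next to $q^{L_0}|\Psi_L^0\rangle$. At each order in $q$, the matrix $c_-$ has its only pole at the origin, and $c_+(q\zeta)$ is a polynomial. Exponentiating the unflowed Ward identities therefore moves both operators to the external primaries. Their isospins become
\begin{equation}\label{neweta}
\tilde\eta_i=c_+(qz_i)\,\eta_i^L\quad(i\in L),\qquad\tilde\eta_i=c_-(z_i)^{-1}\eta_i^R\quad(i\in R).
\end{equation}
What remains is the unflowed series (\ref{block0}), with spins $j_i^I$:
\begin{equation}\label{step2}
\cS_j^\omega=\prod_{i\in I}\cN(j_i)\,\big|X^LX^Rq^{\omega^2/4}\xi^{-\omega/2}\theta\big|^{2\kappa}\prod_{i\in L}|q|^{2\Delta_{j_i^I}}\;\cG_j(j_i^I,\tilde\eta_i).
\end{equation}

\paragraph{The central factor.} Repeat the computation at $\kappa=1$, with vacua in the frames $\lambda_i^I$ on the external legs and the vacuum module on the neck. By (\ref{desc1}) and (\ref{theta}), the sewn series is $X^LX^Rq^{\omega^2/4}\xi^{-\omega/2}\theta$.

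On the other hand, the vacuum module in the frame $\zeta^{\omega H}$ is the sector of the free boson that contains $\cO_\omega$. The vector $|\Psi_L\rangle$ is then just the product of the vertices in $L$ acting on the vacuum. Only finitely many eigenvalues of $H_0^\lambda$ contribute, so the sum over states may be regrouped at fixed $u$. The dilations act on the vertices as in (\ref{glued}), and we obtain, up to a phase,
\begin{equation}\label{tau}
X^LX^Rq^{\omega^2/4}\xi^{-\omega/2}\,\theta=X_I\prod_{i\in L}q^{\omega_i^2/4}\xi^{-\omega_i/2}\prod_{i\in I_L}q^{1/4}u_i^{-1/2},
\end{equation}
with $X_I$ evaluated on the glued configuration. In particular $\theta$ converges, and $X_I\neq0$ for small $q\ne0$.

\paragraph{The isospins.} Define
\begin{equation}
g(\zeta)=\begin{cases}c_-(\zeta)^{-1}g_R(\zeta),&|\zeta|\ge r,\\ c_+(\zeta)\,g_L(\zeta/q)\,\xi^H,&|\zeta|\le r .\end{cases}
\end{equation}
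The two expressions agree on the circle, because
\[
c_-^{-1}g_R=c_-^{-1}a_+u^H\zeta^{\omega H}=c_+a_-^{-1}u^H\zeta^{\omega H}=c_+\,g_L(\zeta/q)\,q^{\omega H}u^H .
\]
Near a point of $L$, the left frames and the glued frames are related by
\[
\lambda_i(t/q)\,\xi^H=u_i^H\lambda_i^{\rm glued}(t),\qquad\lambda_i'(t/q)\,\xi^H=(u_i/q)^H\lambda_i'^{\,\rm glued}(t).
\]
Hence $g$ solves (\ref{g}) for the glued configuration. The corresponding isospins are
\begin{equation}\label{scal}
\eta_i=\tilde\eta_i\ \ (i\in R),\qquad\eta_i=u_i^{1/2}\tilde\eta_i\ \ (i\in L\setminus I),\qquad\eta_i=(q/u_i)^{1/2}\tilde\eta_i\ \ (i\in I_L).
\end{equation}

We insert (\ref{tau}) and (\ref{scal}) into (\ref{step2}) and use the homogeneity of the primaries. A leg in $L\setminus I$ directly produces its factor in $\rho$. So does a leg in $I_L$, since (\ref{deltarefl}) implies
\[
q^{\Delta_{j'}}\,(u_i/q)^{j'}\,\big(q^{1/4}u_i^{-1/2}\big)^\kappa=q^{\Delta_j}u_i^{-j}.
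\]
We arrive at the sewing formula
\begin{equation}\label{main}
\boxed{\;\cS_j^\omega=\rho\,\prod_{i\in I}\cN(j_i)\;|X_I|^{-2k}\;\cG_j(j_i^I,\eta_i)\;}
\end{equation}
with $X_I$ and $\eta_i$ those of the glued configuration. It holds to all orders in $q$ and $\bar q$, and its proof uses neither (T1) nor (T2). The flow $\omega$ enters the right-hand side only through the parities of $I_L$ and $I_R$, and through the choice of $u$ as the variable held fixed.

The $\tilde\eta_i$ and $\theta$ are holomorphic in $q$, so the flowed series converges for small $q$ whenever the unflowed one does. For any number of insertions, (\ref{main}) reduces the factorization of $\cA_I$ to that of the unflowed correlator.

\subsection{Crossing symmetry}

Take $L=\{1,2\}$ and $R=\{3,4\}$, and assume (\ref{range}). The triples $(\omega_1,\omega_2,\omega)$ and $(\omega,\omega_3,\omega_4)$ are both allowed when $\omega\ge0$ and
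\begin{equation}\label{window}
\max(|\omega_1-\omega_2|,|\omega_3-\omega_4|)-1\;\le\;\omega\;\le\;\min(\omega_1+\omega_2,\,\omega_3+\omega_4)+1 .
\end{equation}
By (\ref{range}), this window contains the values $\min(\omega_1+\omega_2,\omega_3+\omega_4)$ and $\min(\omega_1+\omega_2,\omega_3+\omega_4)+1$. So both parities occur.

We first check the hypotheses of (\ref{main}) for generic positions, $y_i$ and $u$. Those of (\ref{desc}) hold for every $I_L$ and $I_R$ of the right parity, because no $X_K$ vanishes identically. By (\ref{3pt}), each vertex is singular at two values of the intermediate $y$, whatever the choice of subset. For the present check we choose $I_L$ and $I_R$ with at most one element. The singular point associated with a leg $i\notin I$ is a M\"obius function of $y_i$, so it can be moved freely.

The remaining possible coincidence arises when both vertices have odd total flow. It involves the zeros of
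\[
X^L_{\{\bullet\}}=p^L_{\omega-1}+y\,p^L_{\omega+1},\qquad X^R_{\{\bullet\}}=p^R_{\omega+1}+y\,p^R_{\omega-1},
\]
where $p_n$ is the correlator $X_\emptyset$ with flow $n$ on the neck. The dilation $u$ separates these zeros unless both are at $0$ or both are at $\infty$. By (\ref{macmahon}), that would require $\omega=\omega_3+\omega_4+1=|\omega_1-\omega_2|-1$, or the same with the pairs exchanged. Both cases are excluded by (\ref{range}).

We can now integrate (\ref{main}) over $j$. If $(j_1^I,j_2^I)$ and $(j_3^I,j_4^I)$ lie in $\mathcal D$, then (T1) gives
\begin{equation}\label{fact}
\int_{\mathcal P^+}dj\;\cS_j^\omega=\rho\,\cA_I
\end{equation}
for small $q$, with $\cA_I$ evaluated on the glued configuration.

It remains to show that $\cA_I$ does not depend on $I$. Given $I$, choose $\omega$ in (\ref{window}) such that $\omega_1+\omega_2+\omega+|I\cap\{1,2\}|$ is even. Now replace $I$ by $I\triangle\{1,2\}$. The left-hand side of (\ref{fact}) does not change, since the three-point function (\ref{3pt}) is independent of the subset. The condition on the spins does not change either, since $\mathcal D$ is invariant under the double reflection. Hence $\cA_I=\cA_{I\triangle\{1,2\}}$ on an open set of spins and configurations.

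Both functions are meromorphic in the spins. By (T2) they are real analytic outside a complex algebraic hypersurface, whose complement is connected. They therefore agree identically. By (T2) again, the definition (\ref{AI}) is covariant under permutations of the insertions, so the argument applies to every pair $\{i,l\}$. These moves connect all subsets of a given parity. The resulting relations between unflowed correlators are the flip identities of \cite{PaS,DE2,IKT2}, which here follow from sewing.

We have proved the following statement.

\medskip
\noindent\emph{Let the external flows satisfy (\ref{range}). Then (\ref{AI}) defines a single four-point function $\cA$, independent of $I$ and symmetric under permutations of the vertices. In each of the three channels, and for each intermediate flow $\omega$ allowed at both vertices, sewing the three-point functions (\ref{3pt}) with all their descendants gives}
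\begin{equation}\label{crossing}
\rho\,\cA=\int_{\mathcal P^+}dj\;\cS_j^\omega
\end{equation}
\emph{for generic data, and for small $q$ at fixed $\xi/q^\omega$. The contour is straight when the pairs of spins $j_i^I$ at both vertices lie in $\mathcal D$. For other spins the identity holds by meromorphic continuation.}
\medskip

For long strings, $\re j_i=-\frac12$, a vertex with even total flow satisfies the condition on the spins for all $k>2$. A vertex with odd total flow satisfies it for $2<k<3$. For $k>3$ the continuation adds residues, as it does in the unflowed model.

\subsection{Space-time spins and consistency checks}

The exchanged states are easily resolved by their space-time spin. Let $\psi_L(y)$ and $\psi_R(y)$ be the two three-point functions, with intermediate primaries of spins $-1-j$ and $j$. Then
\begin{equation}
\cS_j^\omega=\big|q^{\Delta_j-k\omega^2/4}\xi^{k\omega/2}\big|^2\,\big[s_0(u)+O(q,\bar q)\big],\qquad s_0(u)=|u|^{-2j}\int d^2y\;\psi_L(y)\,\psi_R(uy).
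\end{equation}
Changing variables from $u$ to $uy$, we find
\begin{equation}
\int\frac{d^2u}{|u|^2}\,u^m\bar u^{\bar m}s_0(u)=\int d^2y\;y^{j-m}\bar y^{j-\bar m}\psi_L(y)\;\int d^2y\;y^{m-j-1}\bar y^{\bar m-j-1}\psi_R(y),
\end{equation}
whenever the integrals converge. By (\ref{mellin}), this is the product of the two three-point functions with an intermediate vertex of spin $J=m-k\omega/2$. The mode $u^{-m}$ is accompanied by $\xi^{-J}q^{\Delta_j+\omega J+k\omega^2/4}$. These are the space-time and world-sheet weights of a flowed state \cite{MO1}.

If all the flows vanish, including $\omega$, then $g_L=g_R=1$ and $\theta=1$, and (\ref{crossing}) is Teschner's decomposition. With the same external states the window (\ref{window}) also contains $\omega=1$. This is the region $x\sim z$, in which long strings were found in \cite{MO3}.

Next, set $y_i=0$ on a leg $i\in I$. Then $\lambda_i'$ is the frame with flow $\omega_i+1$, and $X_I$ becomes $X_{I\setminus\{i\}}$ for that flow. Since $\Phi_{j'}(e_2)=\lim_{y\to\infty}|y|^{-4j'}\Phi_{j'}(y)$, the function $\cA$ obeys
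\begin{equation}
\Phi_j^\omega(x,0|z)=\cN(j)\lim_{y\to\infty}|y|^{-4j'}\,\Phi_{j'}^{\omega+1}(x,y|z).
\end{equation}
This is the series identification by which correlators are normalized in \cite{BIK,IKT2}.

Finally, we test (\ref{tau}) at the first descendant level, for $\omega_1=\dots=\omega_4=1$ and $\omega=0$. In this case
\[
g_L=\Big(\frac{\zeta-z_1}{\zeta-z_2}\Big)^{H_L},\qquad g_R=\Big(\frac{\zeta-z_3}{\zeta-z_4}\Big)^{H_R}.
\]
The matrix $H_L$ has eigenvalues $\frac12$ and $-\frac12$ on $e_1+x_1e_2$ and $e_1+x_2e_2$, and $H_R$ is defined likewise with $x_3$ and $x_4$. Let $x=x_{12}x_{34}/(x_{13}x_{24})$ and $z=z_{12}z_{34}/(z_{13}z_{24})$ be the cross-ratios of the glued configuration. The commutation relations give, to first order in $q$,
\begin{equation}
\log\theta\simeq\Res\tr(f_1a_+^{-1}da_+)\simeq z\tr\big(\xi^{-H}H_L\xi^HH_R\big)=z\Big(\frac12-\frac1x\Big).
\end{equation}
The free boson correlator of the glued configuration is
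\begin{equation}
X_\emptyset=\frac{x_{12}x_{34}}{(z_{12}z_{34})^{1/2}}\;\frac{1-z/x}{(1-z)^{1/2}} .
\end{equation}
Its second factor is $1+z(\frac12-\frac1x)+O(z^2)$, as (\ref{tau}) requires.

\section{Concluding remarks}

We have shown that the flowed three-point functions, with unconstrained spins, are the coefficients of a consistent operator product expansion. The sum over all descendants in a channel of any allowed flow is given by (\ref{main}). Given the known properties of the $H_3^+$ model, all channels and all intermediate flows produce the same four-point function. This also derives the four-point formula, with its normalization, from the two- and three-point functions.

Three points lie outside our proof. First, when $2\max_i\omega_i=\sum_i\omega_i+2$ the two distributions on the neck share a singular point, and their pairing needs a separate definition. Second, the expansion holds at fixed generic $y_i$. It can be differentiated in these variables, but we have not shown that it commutes with the integrals (\ref{mellin}) over the external legs. Third, our sums run over flowed $H_3^+$ modules, one value of $\omega$ at a time. The decomposition over the Lorentzian spectrum at fixed real energy, and the space-time OPE of the string amplitude, require an integration over $\xi$ or $q$ that joins the regions $\xi\sim q^\omega$. Equation (\ref{crossing}) supplies the integrand in each of these regions to all orders.

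\end{document}
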